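\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\let\phi=\varphi

\title[Real Freeness of All Orders]{Real Freeness of All Orders\\ and Optimal Cumulant Bounds}
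\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mingo and Popa proved that two independent ensembles of $d\times d$ random matrices, one of them orthogonally invariant, are asymptotically real second order free. We extend this to cumulants of every order $r$, uniformly in $r$ and $d$. If the cumulants of traces of words in each ensemble are at most $r!\,d^{2-r}K^n$, where $n$ is the total length, then the mixed cumulants are at most $r!\,d^{2-r}(CK)^n$. This is optimal up to the value of $C$. We also identify the limit at each order and find the sharp growth condition for the second order theorem. It follows that Haar orthogonal and unitary integrals with an arbitrary complex polynomial potential have no zeros in a disc independent of $d$, and have a full expansion in $1/d$ there. This answers a question of Collins, Guionnet, and Maurel-Segala.
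\end{abstract}

\maketitle

\section{Introduction}

Voiculescu discovered that independent random matrices in generic position become free as their size $d$ grows \cite{v}. Freeness is a rule for expectations of traces. The rule for covariances is second order freeness \cite{mss}, and Collins, Mingo, \'Sniady, and Speicher \cite{cmss} went on to treat the classical cumulants $k_r$ of every order, which are of size $d^{2-r}$. These papers assume unitary invariance. Redelmeier \cite{r1} showed that for real matrices the transpose enters the rule. Mingo and Popa \cite{mp} then proved the general real theorem. If two independent ensembles have convergent first and second cumulants, their higher cumulants tend to $0$, and one of them is orthogonally invariant, then they are asymptotically real second order free.

This has since been refined in several directions. Redelmeier gave a topological expansion for Haar orthogonal matrices \cite{r2}, and introduced real second order free cumulants together with a construction for higher orders \cite{r3}. C\'ebron and Mingo \cite{cem} found the rule for the $1/d$ correction to the expectation. Collins and Nagatsu \cite{cn} treated cumulants of smooth statistics of the classical ensembles and formal expansions of matrix integrals. In these limit theorems $r$ is fixed while $d\to\infty$.

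Bounds that hold for all $r$ at once are of a different nature. The generating series of the cumulants is the logarithm of the matrix integral $\E(e^{zd\Tr p})$. So a bound $r!\,C^rd^{2-r}$ requires this oscillatory integral to have no zeros in a complex disc independent of $d$. For Haar and deterministic matrices, Collins, Guionnet, and Maurel-Segala \cite{cgm} proved convergence of the free energy for self-adjoint $p$ and small real $z$, and left complex $z$ as an open question. Guionnet and Novak \cite{gn} obtained the full expansion in the unitary case, again for real couplings. For complex couplings the closest result we know is that of Novak \cite{n}, who treats the unitary Harish-Chandra--Itzykson--Zuber and Br\'ezin--Gross--Witten integrals through their character expansions. For polynomials in Wigner matrices, bounds on cumulants of growing order were given by Bao and Munoz George \cite{bm}.

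Our main result, Theorem \ref{thm:main}, concerns independent ensembles $\bA$ and $\bB$ with $\bA$ orthogonally invariant. Its first part says that if each ensemble satisfies
\begin{equation}\label{eq:bound}
|k_r(\Tr w_1,\dots,\Tr w_r)|\le r!\,d^{2-r}K^{|w_1|+\dots+|w_r|}
\end{equation}
for all $r$ and all words of total length at most $L$, then so does their union, with $CK$ in place of $K$. Here $d\ge1$ and $L\le\infty$ are arbitrary, and $C$ depends only on the number of matrices. The matrices need not be bounded or have a limit distribution. The second part gives the limit of the mixed cumulants of every order. The third weakens the hypothesis $k_r=o(1)$ of \cite{mp} to $k_r=o(d^{r-2})$, which cannot be relaxed to $O(d^{r-2})$. Theorem \ref{thm:integrals} is the application to matrix integrals.

The second and third parts come from loop equations, a standard tool \cite{cgm,gn}. The factors of $2$ in the limit rule extend the relation between orthogonal and unitary integrals found in \cite{cgm,zu}. The main work is in the first part, which has two steps.

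We first show that a unitary integral does not vanish if its complex potential has a small gradient in operator norm. For this we run the heat flow on the complexified group. The gradient decays by the curvature mechanism of Bakry and \'Emery \cite{be}, and the nonlinear term is absorbed by shrinking the domain, as in the abstract Cauchy--Kovalevskaya theorem \cite{ni}. Heat flows have been used for real matrix potentials, for example in \cite{je}.

We then show that every invariant ensemble satisfying (\ref{eq:bound}) is represented by such an integral. This uses a variant of Zirnbauer's colour--flavour transformation \cite{zi} that holds outside its usual stable range.

\subsubsection*{Illustrative examples}
Let $A$ and $B$ be deterministic complex matrices of trace $0$ and norm at most $1$, each with a limit distribution jointly with its transpose. Let $O$ be Haar orthogonal and $X=\Tr(OAO^tB)$. The theorem of \cite{mp} gives
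\[
k_2(X,X)\to\phi(a^2)\phi(b^2)+\phi(aa^t)\phi(bb^t)
\]
and $k_r\to0$ for $r\ge3$. Our rule gives the limit of $d^{r-2}k_r$ for every $r$. For instance
\[
d\,k_3(X,X,X)\to2\phi(a^3)\phi(b^3)+6\phi(a^2a^t)\phi(b^2b^t).
\]
Moreover $|k_r(X,\dots,X)|\le r!\,C^rd^{2-r}$ for all $r$ and $d$, with $C$ absolute. Hence the real spherical integral $\E(e^{zdX})$ has no zeros for $|z|<1/C$, and $d^{-2}\log\E(e^{zdX})$ converges on that disc.

\subsubsection*{The Organization of the Paper}
In section \ref{sec:loop} we derive the loop equations and prove convergence of the mixed cumulants. In section \ref{sec:free} we define real freeness of all orders and identify the limits. Section \ref{sec:zero} contains the non-vanishing theorem and section \ref{sec:inv} the representation of invariant ensembles. In section \ref{sec:main} we combine these to prove the main results and show that they are optimal. Section \ref{sec:end} is a concluding remark.

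\section{Cumulants of Traces and Loop Equations}\label{sec:loop}

\begin{notation}
An \emph{ensemble} $\bA=(A_1,\dots,A_s)$ is, for each $d$, a tuple of $d\times d$ random matrices whose complex entries have moments of all orders. It is \emph{invariant} if, for every $O\in O(d)$, the entries of $O\bA O^t$ have the same joint moments as those of $\bA$. Polynomials are in the non-commuting letters $a_i,a_i^t$. A \emph{word} $w$ is a non-empty product of letters, and $|w|$ is its length. Put $\tr=d^{-1}\Tr$ and
\[
\kappa_r(p_1,\dots,p_r)=d^{r-2}k_r(\Tr p_1(\bA),\dots,\Tr p_r(\bA)).
\]
If every $\kappa_r$ has a limit $\phi_r$, we say that $\bA$ has a \emph{real limit distribution of all orders}. We write $\phi=\phi_1$.

For fixed $d$ and $1\le L\le\infty$, let $K_L(\bA)$ be the least $K\in[0,\infty]$ such that (\ref{eq:bound}) holds for all $r\ge1$ and all words of total length at most $L$.
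\end{notation}

In this section and the next, $\bA$ and $\bB$ are independent, $\bA$ is invariant, and $\kappa_r$ refers to $\bA\cup\bB$.

\begin{notation}
Let $\cA$ and $\cB$ be the algebras of polynomials in the letters of $\bA$ and of $\bB$. A word is \emph{pure} if it lies in one of them and \emph{mixed} otherwise. Define a linear map $D$ by
\[
Dw=\sum_{w=w_1aw_2}(aw_2w_1-w_2w_1a),
\]
where the sum is over occurrences of letters $a$ of $\cA$. It vanishes on pure words, and $D(p^t)=-(Dp)^t$.

Let $w=c_1\cdots c_m$ with $m$ even, where $c_j\in\cA$ for odd $j$ and $c_j\in\cB$ for even $j$. Every mixed word has a cyclic rotation of this form. Then $Dw=\sum_j(-1)^{j-1}w^{(j)}$, where $w^{(j)}=c_j\cdots c_mc_1\cdots c_{j-1}$. For $j<k$ put $w'=c_j\cdots c_{k-1}$ and $w''=c_k\cdots c_mc_1\cdots c_{j-1}$. For polynomials $\bp=(p_2,\dots,p_r)$ we write $\bp_I$ for a subfamily and $\bp_{\hat\imath}$ for $\bp$ with $p_i$ omitted. Finally $\tilde p=p+p^t$.
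\end{notation}

\begin{lemma}\label{lem:loop}
With $x=1/d$, and with $I\sqcup J$ running over the decompositions of $\{2,\dots,r\}$,
\begin{multline}\label{eq:loop}
(1-x)m\,\kappa_r(w,\bp)+\sum_{i=2}^r\kappa_{r-1}(Dw\,D\tilde p_i,\bp_{\hat\imath})\\
+2\sum_{j<k}(-1)^{j+k}\Big\{\sum_{I\sqcup J}\kappa_{|I|+1}(w',\bp_I)\kappa_{|J|+1}(w'',\bp_J)\\
+x^2\kappa_{r+1}(w',w'',\bp)-x\,\kappa_r(w'^tw'',\bp)\Big\}=0.
\end{multline}
\end{lemma}

\begin{proof}
For real antisymmetric $\xi$, let $\partial_\xi$ be the derivative at $\tau=0$ along $\bA\mapsto e^{\tau\xi}\bA e^{-\tau\xi}$. This flow inserts $e^{(-1)^{j-1}\tau\xi}$ in front of $c_j$. Thus $\partial_\xi\Tr p=\Tr(\xi Dp)$ and
\[
\partial_\xi^2\Tr w=\sum_j\Tr(\xi^2w^{(j)})+2\sum_{j<k}(-1)^{j+k}\Tr(\xi w'\xi w'').
\]
Let $\xi$ run over the matrices $e_{\alpha\beta}-e_{\beta\alpha}$ with $\alpha<\beta$. Then $\sum\xi X\xi=X^t-\Tr(X)I$ and $\sum\Tr(\xi X)\Tr(\xi Y)=\Tr(XY^t)-\Tr(XY)$. Hence $\sum\partial_\xi\Tr w\,\partial_\xi\Tr p=-\Tr(Dw\,D\tilde p)$ and
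\[
\sum_\xi\partial_\xi^2\Tr w=(1-d)m\Tr w+2\sum_{j<k}(-1)^{j+k}\{\Tr(w'^tw'')-\Tr w'\Tr w''\}.
\]
Invariance and independence give $\E(\partial_\xi f)=0$ for every polynomial $f$ in the entries. Apply this to the formal power series $f=e^V\partial_\xi\Tr w$, where $V=\sum z_i\Tr p_i$. Sum over $\xi$, divide by $\E(e^V)$, and take the coefficient of $z_2\cdots z_r$. Finally expand the cumulant whose first argument is the product $\Tr w'\Tr w''$, and multiply by $-d^{r-3}$.
\end{proof}

Setting $x=0$ gives the \emph{limit equations}
\begin{multline}\label{eq:limit}
m\,\phi_r(w,\bp)+\sum_{i=2}^r\phi_{r-1}(Dw\,D\tilde p_i,\bp_{\hat\imath})\\
+2\sum_{j<k}(-1)^{j+k}\sum_{I\sqcup J}\phi_{|I|+1}(w',\bp_I)\phi_{|J|+1}(w'',\bp_J)=0.
\end{multline}
By induction on the total length and then on $r$, a symmetric tracial solution is determined by its values on tuples of pure words.

\begin{proposition}\label{prop:conv}
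Let $\theta\in\{0,1,2\}$. Put $\mu_1=\kappa_1$ and $\mu_r=x^{\theta(r-2)}\kappa_r$ for $r\ge2$. Suppose that all $\mu_r$ converge for $\bA$ and for $\bB$. Then they converge for $\bA\cup\bB$.
\begin{enumerate}
\item If $\theta=0$, the limits satisfy (\ref{eq:limit}).
\item If $\theta>0$ and $\mu_r\to0$ for $r\ge3$ in each ensemble, then the same holds in the union, and (\ref{eq:limit}) holds for $r=1,2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Rewrite (\ref{eq:loop}) in terms of the $\mu$'s, multiplying by $x^{\theta(r-2)}$ when $r\ge2$. For $r=1$ nothing changes. For $r\ge2$ there are three changes. The products with $I$ and $J$ both non-empty acquire a factor $x^\theta$. The coefficient $x^2$ of $\mu_{r+1}$ becomes $x^{2-\theta}$. If $r\ge3$, the terms $\mu_{r-1}$ acquire a factor $x^\theta$.

We induct on the total length $n$ of a tuple of words. A tuple of pure words gives a cumulant of one ensemble, or $0$ by independence. For each of the finitely many other tuples of length $n$, put a mixed word first and write its equation. The products involve only shorter tuples. So we get a square linear system whose right side converges and whose matrix is polynomial in $x$.

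At $x=0$ the diagonal entries are the numbers $m\ge2$. If $\theta<2$, the only other entries link $\mu_r$ to $\mu_{r-1}$. If $\theta=2$, they link $\mu_2$ to $\mu_1$, and $\mu_r$ to $\mu_{r+1}$ for $r\ge2$. In both cases the matrix is triangular for a suitable order of the $r$'s. It is therefore invertible, and the unknowns converge. This also proves (1).

For $\theta>0$ and $r\ge3$, each term of the equation at $x=0$ contains some $\mu_{r'}$ with $r'\ge3$. By induction on $n$ and downward induction on $r$, these limits vanish if the pure ones do. The equations for $r\le2$ then reduce to (\ref{eq:limit}).
\end{proof}

\section{Real Freeness of All Orders}\label{sec:free}

We first recall the second order notion from \cite{r1,mp}.

\begin{definition}
The algebras $\cA$ and $\cB$ are \emph{real free of second order} if they are free for $\phi$ and the following holds for centred, cyclically alternating products $w=c_1\cdots c_m$ and $v=e_1\cdots e_{m'}$. If $m\ne m'$, or if $m=m'=1$ and $w$, $v$ lie in different algebras, then $\phi_2(w,v)=0$. If $m=m'\ge2$ then, with indices modulo $m$,
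\begin{equation}\label{eq:spoke}
\phi_2(w,v)=\sum_{l=1}^m\Big\{\prod_{i=1}^m\phi(c_ie_{l-i})+\prod_{i=1}^m\phi(c_ie_{l+i}^t)\Big\}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:second}
If the limits $\phi_1,\phi_2$ exist and satisfy (\ref{eq:limit}) for $r=1,2$, then $\cA$ and $\cB$ are real free of second order.
\end{lemma}

\begin{proof}
We show by induction on $m$ that $\phi(c_1\cdots c_m)=0$ for centred alternating products. For even $m$ this is (\ref{eq:limit}) with $r=1$. For odd $m\ge3$, move $c_m$ to the front and centre $c_mc_1$. This leaves two shorter products. So the algebras are free.

The case $m=m'=1$ follows from independence, so by symmetry assume $m\ge2$. Since $\phi(w')=\phi(w'')=0$, equation (\ref{eq:limit}) gives
\[
\phi_2(w,v)=-m^{-1}\phi(Dw\,D\tilde v).
\]
This is $0$ if $m'=1$. Otherwise rotate $v$ so that $e_1\in\cA$. Freeness gives $\phi(w^{(j)}v^{(k)})=\delta_{mm'}\prod_i\phi(c_ie_{j+k-1-i})$. This vanishes unless $j+k$ is odd, and then its sign in $Dw\,Dv$ is $-1$. Each residue $l=j+k-1$ comes from $m$ pairs $(j,k)$. This yields the first sum in (\ref{eq:spoke}), and $v^t$ yields the second.
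\end{proof}

We use the following from \cite{cmss}. Two systems $(\psi_r)_{r\ge1}$ of symmetric tracial functionals, on $\cA$ and on $\cB$, have a \emph{free product of all orders}. It is defined by the vanishing of mixed higher order free cumulants, and its values are universal polynomials in those of the two systems. If two independent ensembles have limit distributions of all orders and one is unitarily invariant, then their joint limit distribution is this free product. Here $a_i$ and $a_i^t$ count as unrelated letters.

\begin{definition}\label{def:all}
Let $(\psi_r)_r$ be the free product of all orders of the systems $(2^{1-r}\phi_r|_{\cA})_r$ and $(2^{1-r}\phi_r|_{\cB})_r$. We say that $\cA$ and $\cB$ are \emph{real free of all orders} if, for all $r$ and all polynomials $p_i$,
\begin{equation}\label{eq:rule}
\phi_r(p_1,\dots,p_r)=\psi_r(p_1,\,p_2+p_2^t,\,\dots,\,p_r+p_r^t).
\end{equation}
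\end{definition}

\begin{proposition}\label{prop:all}
If $\bA$ and $\bB$ have real limit distributions of all orders, then the limits given by Proposition \ref{prop:conv} satisfy (\ref{eq:rule}).
\end{proposition}

\begin{proof}
Let $\psi^{k}$ be the free product of the restrictions of $(k^{r-1}\phi_r)_r$. Its values are polynomials in $k$. For a positive integer $k$, replace each ensemble by the direct sum of $k$ independent copies, padded with zeros in dimensions not divisible by $k$. The limit distributions become $(k^{r-1}\phi_r)_r$. Evaluate $a_i$ and $a_i^t$ at $UA_iU^*$ and $UA_i^tU^*$, where $U$ is an independent Haar unitary. By \cite{cmss} the joint limit is $\psi^k$.

For an orthonormal basis of the anti-Hermitian matrices we have $\sum\xi X\xi=-\Tr(X)I$ and $\sum\Tr(\xi X)\Tr(\xi Y)=-\Tr(XY)$. So the proof of Lemma \ref{lem:loop} shows that $\psi^k$ satisfies (\ref{eq:limit}) with $p_i$ in place of $\tilde p_i$. Transposing all the arguments amounts to replacing $U$ by $\bar U$, and so leaves $\psi^k$ unchanged. Both statements are polynomial identities in $k$. Hence they hold for $\psi=\psi^{1/2}$.

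The right side of (\ref{eq:rule}) therefore satisfies (\ref{eq:limit}). It equals $\frac12\psi_r(\tilde p_1,\dots,\tilde p_r)$, so it is symmetric. It agrees with $\phi_r$ on tuples of pure words, and hence everywhere.
\end{proof}

\section{Unitary Integrals with a Complex Potential}\label{sec:zero}

\begin{notation}
We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm. Integrals over compact groups are with respect to Haar probability measure. Let
\[
\cT_N=\{g\in GL_N(\bC):\|g\|<e^2,\ \|g^{-1}\|<e^2\}.
\]
For holomorphic $F$ put $R_XF(g)=\frac{d}{d\tau}F(ge^{\tau X})|_{\tau=0}$ and
\[
[F]=\sup\{|R_XF(g)|:g\in\cT_N,\ \|X\|_1\le1\}.
\]
On a product of such domains, $[F]$ is the largest of these suprema over the factors. We write $\langle h\rangle_F=\int he^F/\int e^F$.
\end{notation}

We begin with $G=SU(N)$. Let $S_\rho=\{g\in SL_N(\bC):\|g^{\pm1}\|\le e^\rho\}$. This set is compact, $S_\rho G=S_\rho$, and $S_\rho e^X\subset S_{\rho+\|X\|}$ for $X$ of trace $0$.

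Let $(\xi_a)$ be a basis of $\mathfrak{su}(N)$ that is orthonormal for the bilinear form $(X,Y)=-\Tr(XY)$. Put $R_a=R_{\xi_a}$, $\Delta=\sum R_a^2$, and $\nabla u=\sum(R_au)\xi_a$. We use three standard facts: $[R_X,R_Y]=R_{[X,Y]}$; the operator $\Delta$ commutes with each $R_X$; and $\sum_a[\xi_a,[\xi_a,X]]=-2NX$ when $\Tr X=0$.

\begin{lemma}\label{lem:su}
Let $F$ and $h$ be holomorphic near $S_1$, with $\|\nabla F\|\le N/20$ on $S_1$. Then $\int_Ge^F\ne0$ and $|\langle h\rangle_F|\le\sup_{S_1}|h|$.
\end{lemma}

\begin{proof}
We may assume $N\ge2$. Let $P_t=e^{t\Delta/N}$ act by right convolution with the heat kernel of $G$. Then $f_t=P_te^F$ is holomorphic near $S_1$, smooth in $t\ge0$, and satisfies $\partial_tf=\Delta f/N$. Where $f\ne0$, let $u$ be a local logarithm of $f$ and put $v=\nabla u=\sum v_a\xi_a$.

\emph{Two identities.} We have $N\partial_tu=\Delta u+(v,v)$. Since $([\xi_b,v],v)=0$, we have $R_b(v,v)=2\sum_av_aR_av_b$. Thus, with $R_v=\sum v_aR_a$,
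\begin{equation}\label{eq:burgers}
N\partial_tv=\Delta v+2R_vv.
\end{equation}
Next,
\[
\sum_a[\xi_a,R_av]=\tfrac12\sum_{a,b}([\xi_a,\xi_b],v)\,[\xi_a,\xi_b]=-\tfrac12\sum_a[\xi_a,[\xi_a,v]]=Nv.
\]
Therefore
\begin{multline}\label{eq:weitz}
\sum_a\frac{d^2}{d\tau^2}\Big|_{\tau=0}e^{\tau\xi_a/2}\,v(ge^{\tau\xi_a})\,e^{-\tau\xi_a/2}\\
=\Delta v+\sum_a[\xi_a,R_av]+\tfrac14\sum_a[\xi_a,[\xi_a,v]]=\Delta v+\tfrac N2v.
\end{multline}

\emph{The barrier.} Put $\beta(t)=\frac N{16}e^{-t/4}$ and $\rho(t)=1-\frac2N\int_0^t\beta>\frac12$. We claim that for all $t\ge0$
\begin{equation}\label{eq:barrier}
f_t\ne0\quad\text{and}\quad\|v_t\|<\beta(t)\qquad\text{on }S_{\rho(t)}.
\end{equation}
By compactness this holds for small $t$. Let $[0,t_0)$ be the largest half-open interval on which it holds. For $t<t_0$,
\[
\frac d{dt}\int_G\log|f_t|=\frac1N\re\int_G(v,v)\ge-\beta(t)^2,
\]
and $\beta^2$ is integrable. By polar decomposition, each point of $S_{\rho(t)}$ is joined to the identity within $S_{\rho(t)}$ by a path of bounded length. So the oscillation of $\log|f_t|$ on $S_{\rho(t)}$ is bounded in terms of $N$. Hence there is $\eta>0$ such that $|f_t|\ge\eta$ on $S_{\rho(t)}$ for all $t<t_0$.

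Suppose $t_0<\infty$, and put $\beta_0=\beta(t_0)$. On $S_{\rho(t_0)}$ we have $f_{t_0}\ne0$ and $\|v_{t_0}\|\le\beta_0$. By maximality of $t_0$, equality holds at some point $g_0$. Put $v_0=v_{t_0}(g_0)$ and choose a linear functional $\ell$ of norm one with $\ell(v_0)=\beta_0$.

Unitary conjugation preserves the norm. So each function differentiated in (\ref{eq:weitz}), composed with $\re\ell$, has a maximum at $\tau=0$ when $(t,g)=(t_0,g_0)$. At this point we get
\[
\re\ell(\Delta v)\le-N\beta_0/2.
\]
On the other hand $\beta$ is decreasing, so $g_\tau=g_0e^{2\tau v_0/N}$ lies in $S_{\rho(t_0-\tau)}$ for small $\tau\ge0$. Thus $\re\ell(v_{t_0-\tau}(g_\tau))\le\beta(t_0-\tau)$, with equality at $\tau=0$. Differentiating and using (\ref{eq:burgers}) gives
\[
-\re\ell(\Delta v)/N\le\beta_0/4.
\]
The last two displays contradict each other, which proves (\ref{eq:barrier}). As $f_t\to\int_Ge^F$ on $G$, this integral has modulus at least $\eta$.

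\emph{The bound on $h$.} The function $h_t=P_t(he^F)/f_t$ satisfies $N\partial_th_t=\Delta h_t+2R_vh_t$. Let $\delta>0$. Suppose that $\max_{S_{\rho(t)}}|h_t|$ reaches $\sup_{S_1}|h|+\delta(1+t)$ for the first time at $t_0$, at a point $g_0$. Multiplying $h$ by a phase, assume $h_{t_0}(g_0)>0$. Then $\re\Delta h_t\le0$ at $(t_0,g_0)$.

By (\ref{eq:barrier}), the curve $g_\tau=g_0e^{2\tau v_{t_0}(g_0)/N}$ again lies in $S_{\rho(t_0-\tau)}$. Differentiating along it gives $-\re\Delta h_t/N\le-\delta$, a contradiction. So $|h_t|\le\sup_{S_1}|h|$ on $G$. Now let $t\to\infty$.
\end{proof}

\begin{theorem}\label{thm:zero}
Let $N_1,\dots,N_q\ge d$, and let $F$ be holomorphic on $\cT=\prod_j\cT_{N_j}$ with $[F]\le2^{-q}d/40$. Then the integral of $e^F$ over $\prod_jU(N_j)$ is not $0$, and $|\langle h\rangle_F|\le2^q\sup_{\cT}|h|$ for every bounded holomorphic $h$.
\end{theorem}

\begin{proof}
First take one factor $U(N)$, with $[F]\le N/40$. For $|\operatorname{Im}\theta|<1$, Lemma \ref{lem:su} applies to $g\mapsto F(e^{i\theta}g)$, since removing the trace of a matrix at most doubles its norm. So $\cZ(\theta)=\int_{SU(N)}e^{F(e^{i\theta}g)}dg$ is holomorphic, non-vanishing, and $2\pi/N$-periodic. The lemma with $h=R_{iI}F$ gives $|\cZ'/\cZ|\le N^2/40$.

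The winding number of $\cZ$ over a period is $0$, as one sees by deforming $F$ to $0$ through $\lambda F$, $0\le\lambda\le1$. The coefficient of $e^{ikN\theta}$ in $\cZ'/\cZ$ is at most $N^2e^{-N|k|}/40$ in modulus. Integrating, $\cZ(\theta)=\cZ_0e^{\epsilon(\theta)}$ for real $\theta$, where $\cZ_0\ne0$ is constant and
\[
|\epsilon(\theta)|\le\frac N{40}\sum_{k\ne0}e^{-N|k|}\le\frac1{20}.
\]
Hence $0<\int|\cZ|\,d\theta\le2|\int\cZ\,d\theta|$ over $[0,2\pi]$. Haar measure on $U(N)$ is the law of $e^{i\theta}g$ with $\theta$ uniform. So both claims follow from the lemma.

In general, integrate out the first factor, with $\langle\cdot\rangle$ now referring to that factor only. The result is $e^{F_1}$, where $F_1=\int_0^1\langle F\rangle_{\lambda F}\,d\lambda$ is holomorphic in the other variables. Since $R_XF_1=\langle R_XF\rangle_F$, we have $[F_1]\le2[F]$. Also $h_1=\langle h\rangle_F$ is holomorphic and bounded by $2\sup|h|$. Now induct on $q$.
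\end{proof}

\begin{corollary}\label{cor:transfer}
Let $\gamma=2^{-q}/80$, and let $W$ be holomorphic on $\cT$ with $[W]\le\gamma d$ and $\int e^W=1$. Let $\mathbf Y$ be a tuple of functions of the form $\eta_iU^{\pm1}$, where $U$ is a $d\times d$ coordinate of $\cT$ and $1\le\eta_i\le\eta$. Then the cumulants of traces of words in $\mathbf Y$, taken for the complex measure $e^W$, satisfy (\ref{eq:bound}) with $K$ depending only on $q$ and $\eta$.
\end{corollary}

\begin{proof}
Let $X_j=\Tr w_j(\mathbf Y)$, $n=\sum|w_j|$, and $R=2e^2\eta$. Then $|X_j|\le dR^{|w_j|}$ and $[X_j]\le R^{|w_j|}$. For $|z_j|\le\gamma/(rR^{|w_j|})$, Theorem \ref{thm:zero} applies to $F=W+d\sum z_jX_j$. On this polydisc $\log\int e^F$ is holomorphic, and its derivative in $z_1$ is $d\langle X_1\rangle_F$. This has modulus at most $2^qd^2R^{|w_1|}$. Cauchy's estimate in $z_2,\dots,z_r$ gives
\[
d^r|k_r(X_1,\dots,X_r)|\le2^qd^2(r/\gamma)^{r-1}R^n.
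\]
Since $r^r\le e^rr!$ and $r\le n$, we may take $K=2^qeR/\gamma$.
\end{proof}

\section{Recovering an Invariant Ensemble from its Traces}\label{sec:inv}

We need some classical facts about Schur polynomials $s_\mu$ and zonal polynomials $C_\lambda$, evaluated at the eigenvalues of a matrix. See \cite{ja}, \cite[Ch.~VII]{mac} and \cite[Ch.~XI]{fk}. For a partition $\lambda$ of $n$ put $(a)_\lambda=\prod_{(i,j)\in\lambda}(a+j-\frac{i+1}2)$. Let $2\lambda$ be the partition with doubled rows and $H_\lambda$ the product of its hook lengths. Then
\begin{gather}
e^{\Tr S}=\sum_\lambda\frac{C_\lambda(S)}{n!},\qquad\det(1-S)^{-a}=\sum_\lambda\frac{(a)_\lambda C_\lambda(S)}{n!},\label{eq:z1}\\
C_\lambda(I_k)=\frac{4^nn!\,(\frac k2)_\lambda}{H_\lambda},\qquad s_{2\lambda}(I_k)=\frac{4^n(\frac k2)_\lambda(\frac{k+1}2)_\lambda}{H_\lambda}.\label{eq:z2}
\end{gather}
For $\lambda$ with at most $d$ rows, $\int_{O(d)}s_{2\lambda}(OY)\,dO=C_\lambda(YY^t)/C_\lambda(I_d)$. The other Schur polynomials integrate to $0$. Expanding the integrands in Schur polynomials therefore gives
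\begin{gather}
\int_{O(d)}e^{\Tr OY}dO=\sum_{\ell(\lambda)\le d}\frac{C_\lambda(YY^t)}{4^nn!\,(\frac d2)_\lambda},\label{eq:bessel}\\
\int_{O(d)}\det(1-OY)^{-d}\,dO=\det(1-YY^t)^{-(d+1)/2}\qquad(\|Y\|<1).\label{eq:haar}
\end{gather}

For complex symmetric $k\times k$ matrices we have $C_\lambda(S\bar T)=\langle\epsilon_\lambda(S),\epsilon_\lambda(T)\rangle$. Here $\epsilon_\lambda$ is a polynomial map into the irreducible representation $\pi_{2\lambda}$ of $U(k)$, and $\epsilon_\lambda(\Omega S\Omega^t)=\pi_{2\lambda}(\Omega)\epsilon_\lambda(S)$. If $\lambda$ has more than $k$ rows then $C_\lambda=0$. So Schur orthogonality gives, for symmetric $S,S',\Pi$ of size $M\ge\ell(\lambda)$,
\begin{equation}\label{eq:schur}
\int_{U(M)}C_\lambda(S\Omega\Pi\Omega^t)\,C_\nu(S'\bar\Omega\Omega^*)\,d\Omega=\delta_{\lambda\nu}\frac{C_\lambda(SS')C_\lambda(\Pi)}{s_{2\lambda}(I_M)}.
\end{equation}
Finally, let $f$ be a matrix coefficient of the polynomial representation $\pi_\mu$ of $U(d)$. Cauchy's identity and Schur orthogonality give, for $\|Y\|<1$,
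\begin{equation}\label{eq:szego}
\int_{U(d)}f(V)\det(1-YV^*)^{-M}dV=\frac{s_\mu(I_M)}{s_\mu(I_d)}f(Y).
\end{equation}
When $M=d$, this reproduces every polynomial $f$ in the entries.

\begin{lemma}\label{lem:cf}
Let $M>d$, and let $\Pi$ be a diagonal $M\times M$ projection of rank $d+1$. For complex $d\times M$ matrices $X,X'$ and $0<\varepsilon<1$,
\begin{multline*}
\int_{O(d)}e^{\varepsilon^2\Tr(X'^tOX)}dO=\int_{U(M)}\int_{U(d)}e^{\frac\varepsilon2\Tr(X^tX\Omega\Pi\Omega^t)}\\
\times e^{\frac\varepsilon2\Tr(X'^tV^tVX'\bar\Omega\Omega^*)}\det(1-\varepsilon V^*)^{-M}\,dV\,d\Omega.
\end{multline*}
\end{lemma}

\begin{proof}
Put $S=X^tX$ and $S'=X'^tX'$. Expand both exponentials on the right by (\ref{eq:z1}). The second gives the terms $C_\nu(VX'\bar\Omega\Omega^*X'^tV^t)$. As a function of $V$, such a term is a matrix coefficient of $\pi_{2\nu}$, and it vanishes if $\ell(\nu)>d$. By (\ref{eq:szego}) the integral over $V$ replaces it by
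\[
\varepsilon^{2|\nu|}\frac{s_{2\nu}(I_M)}{s_{2\nu}(I_d)}C_\nu(S'\bar\Omega\Omega^*).
\]
By (\ref{eq:schur}) and (\ref{eq:z2}) the right side is then
\[
\sum_{\ell(\lambda)\le d}\frac{\varepsilon^{4n}C_\lambda(SS')}{4^nn!^2}\,\frac{C_\lambda(I_{d+1})}{s_{2\lambda}(I_d)}=\sum_{\ell(\lambda)\le d}\frac{\varepsilon^{4n}C_\lambda(SS')}{4^nn!\,(\frac d2)_\lambda}.
\]
This is (\ref{eq:bessel}) with $Y=\varepsilon^2XX'^t$.
\end{proof}

\begin{notation}
From now on $M=2sd$. Let $E_i$ be the $M\times M$ matrix whose only non-zero $d\times d$ block is $I_d$, in position $(2i-1,2i)$. For a word $w$ and a matrix $Z$, define $w[Z]$ by substituting $E_iZ$ for $a_i$ and $E_i^tZ$ for $a_i^t$. For small $Z$ put
\[
Q(\bA,Z)=\sum_w\frac{\Tr w(\bA)\,\Tr w[Z]}{2|w|}.
\]
Let $\Gamma=U(d)^s\times U(d)\times U(M)$, with coordinates $(\bU,V,\Omega)$, and let
\[
W_0=Q(V\bar\bU V^t,\varepsilon\bar\Omega\Omega^*)-M\Tr\log(1-\varepsilon V^*).
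\]
We extend functions holomorphically from $\Gamma$ by reading $U^*$ as $U^{-1}$ and $\bar U$ as $(U^{-1})^t$.
\end{notation}

\begin{lemma}\label{lem:inv}
Let $\bA$ be deterministic and $f$ a polynomial in the entries of $s$ matrices. For small $\varepsilon>0$,
\begin{equation}\label{eq:inv}
\int_{O(d)}f(O\bA O^t)\,dO=\int_\Gamma f(\varepsilon^{-4}\bU)\,e^{Q(\bA,\varepsilon\Omega\Pi\Omega^t)+W_0}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y_i,y_i'$ be independent $d\times d$ matrices of independent standard complex Gaussians. Put
\[
X=(A_1y_1,\bar y_1,\dots,A_sy_s,\bar y_s),\qquad X'=(\bar U_1y_1',\bar y_1',\dots,\bar U_sy_s',\bar y_s').
\]
We take the expectation of both sides of Lemma \ref{lem:cf}. For small $\varepsilon$ all the integrals converge absolutely.

On the left, $\Tr(X'^tOX)=\sum_i\Tr(y_i'^tU_i^*OA_iy_i)+\Tr(y_i^*O^t\bar y_i')$. Integrating over $y_i$ and then over $y_i'$ gives
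\[
\E\big(e^{\varepsilon^2\Tr(X'^tOX)}\big)=\prod_i\det(1-\varepsilon^4OA_iO^tU_i^*)^{-d}.
\]
On the right, the entries of $X$ are jointly Gaussian. Their bilinear covariance matrix is $\Sigma=\sum_i(A_i\otimes E_i+A_i^t\otimes E_i^t)$. So for small symmetric $Z$,
\[
\E\big(e^{\frac12\Tr(X^tXZ)}\big)=\det(1-\Sigma(1\otimes Z))^{-1/2}=e^{Q(\bA,Z)}.
\]
The same holds for $VX'$, with $V\bar\bU V^t$ in place of $\bA$. Now multiply by $f(\varepsilon^{-4}\bU)$, integrate over $\bU$, and apply (\ref{eq:szego}) with exponent $d$ to each $U_i$.
\end{proof}

The right side of (\ref{eq:inv}) sees $\bA$ only through the exponential of a linear combination of traces. Averaging over $\bA$ will therefore produce exactly the generating function of the cumulants.

\begin{proposition}\label{prop:rep}
There are $\varepsilon_s,C_s'>0$ with the following property. Let $L<\infty$, $K_L(\bA)\le1$, and $0<\varepsilon\le\varepsilon_s$. Put $W=W_0+\Lambda(\varepsilon\Omega\Pi\Omega^t)$, where
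\[
\Lambda(Z)=\sum_{r\ge1}\frac{d^{2-r}}{r!}\sum_{|w_1|+\dots+|w_r|\le L}\kappa_r(w_1,\dots,w_r)\prod_{j=1}^r\frac{\Tr w_j[Z]}{2|w_j|}.
\]
Then $W$ is holomorphic on $\cT_d^{s+1}\times\cT_M$, $[W]\le C_s'\varepsilon d$, and $\int_\Gamma e^W=1$. If $O$ is an independent Haar orthogonal matrix and $\deg f\le L$, then
\begin{equation}\label{eq:rep}
\E(f(O\bA O^t))=\int_\Gamma f(\varepsilon^{-4}\bU)\,e^W.
\end{equation}
All the assertions except (\ref{eq:rep}) hold for arbitrary numbers $\kappa_r(w_1,\dots,w_r)$ of modulus at most $r!$.
\end{proposition}

\begin{proof}
There are $(2s)^k$ words of length $k$. Let $\|Z\|\le\delta=1/(8s^2)$. Then
\[
\sigma=\sum_w\frac{|\Tr w[Z]|}{2|w|d}\le s\sum_{k\ge1}(2s\delta)^k\le\frac12.
\]
The derivative of $\Tr w[Z]$ in a direction $Y$ is at most $|w|\delta^{|w|-1}\|Y\|_1$ in modulus. Hence
\[
|\partial_Y\Lambda|\le d\sum_{r\ge1}r\sigma^{r-1}\sum_w\tfrac12\delta^{|w|-1}\|Y\|_1\le8sd\|Y\|_1.
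\]
For $\Omega\in\cT_M$ and $Z=\varepsilon\Omega\Pi\Omega^t$ we have $\|Z\|\le e^4\varepsilon$ and $\|R_XZ\|_1\le2e^4\varepsilon\|X\|_1$. This bounds the contribution of $\Lambda$ to $[W]$.

In a term of $Q(V\bar\bU V^t,\varepsilon\bar\Omega\Omega^*)$ with $|w|=k$, a derivative $R_X$ acts on at most $2k$ factors, all in the same trace. Bound that trace using $\|X\|_1$ and the other using $M$. This gives $[Q]\le M\sum_{k\ge1}(2se^{10}\varepsilon)^k$. The logarithm contributes at most $2e^2\varepsilon M$. Thus $[W]\le C_s'\varepsilon d$ for $\varepsilon\le\varepsilon_s$.

Let $f$ be homogeneous of degree $n$, and let $h(Z)$ be holomorphic near the ball $\|Z\|\le\varepsilon$. Consider
\[
\int_\Gamma f(\varepsilon^{-4}\bU)\,h(\varepsilon\Omega\Pi\Omega^t)\,e^{W_0}.
\]
The part of $e^{Q(V\bar\bU V^t,Z')}$ of degree $k$ in $Z'$ has degree $k$ in $\bar\bU$ and $2k$ in $V$. Haar measure is invariant under multiplying $\bU$, $\Omega$ or $V$ by a phase. In turn, these three symmetries select $k=n$, the part of $h$ of degree $n$, and the part of $\det(1-\varepsilon V^*)^{-M}$ of degree $2n$. So the integral depends only on the part of $h$ of degree $n$, and the powers of $\varepsilon$ cancel. The case $f=1$ gives $\int e^W=1$.

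It follows that (\ref{eq:inv}) holds for every $\bA$ and every $\varepsilon\le\varepsilon_s$ once $e^{Q(\bA,Z)}$ is replaced by its part of degree $n$ in $Z$. That part is a polynomial in the entries of $\bA$, so we may take expectations. For $n\le L$, the moment--cumulant formula says that its expectation is the part of degree $n$ of $e^{\Lambda(Z)}$. This proves (\ref{eq:rep}).
\end{proof}

\section{Main Results on Real Freeness of All Orders}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\bA$ and $\bB$ be independent ensembles of $s$ matrices each, and suppose that $\bA$ is invariant under orthogonal conjugation.
\begin{enumerate}
\item There is $C_s$, depending only on $s$, such that for all $d\ge1$ and $1\le L\le\infty$,
\[
K_L(\bA\cup\bB)\le C_s\max\{K_L(\bA),K_L(\bB)\}.
\]
\item If $\bA$ and $\bB$ have real limit distributions of all orders, then so does $\bA\cup\bB$. In the limit $\cA$ and $\cB$ are real free of all orders.
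\item Suppose that in each ensemble $\kappa_1$ and $\kappa_2$ converge, and that the cumulants of traces satisfy $k_r=o(d^{r-2})$ for $r\ge3$. Then the same holds in $\bA\cup\bB$, and in the limit $\cA$ and $\cB$ are real free of second order. The statement also holds with $o(1)$ in place of $o(d^{r-2})$.
\end{enumerate}
\end{theorem}

The last sentence of (3) is the theorem of \cite{mp}.

\begin{proof}
Part (2) is Proposition \ref{prop:conv} with $\theta=0$ together with Proposition \ref{prop:all}. Part (3) is Proposition \ref{prop:conv} with $\theta=2$ or $\theta=1$ together with Lemma \ref{lem:second}.

For (1) we may assume $L<\infty$. By scaling we may also assume that $K_L(\bA)$ and $K_L(\bB)$ are at most $1$. Conjugating both ensembles by one Haar orthogonal matrix changes no trace. Since $\bA$ is invariant and independent of $\bB$, the traces therefore have the same joint moments as those of $(O\bA O^t,O'\bB O'^t)$, with independent Haar matrices $O$ and $O'$.

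Apply Proposition \ref{prop:rep} to each ensemble, obtaining $W$ and $W'$. The moments of degree at most $L$ of this pair are those of $(\varepsilon^{-4}\bU,\varepsilon^{-4}\bU')$ for the complex measure $e^{W+W'}$ on $\Gamma\times\Gamma$. So the cumulants of total length at most $L$ agree as well. This group has $q=2s+4$ factors. Fix $\varepsilon\le\min(\varepsilon_s,1)$ with $C_s'\varepsilon\le2^{-q}/80$, and apply Corollary \ref{cor:transfer}.
\end{proof}

For a polynomial $p=\sum p_ww$ without constant term, put $\|p\|_K=\sum|p_w|K^{|w|}$.

\begin{corollary}\label{cor:disc}
Suppose in addition that the matrices are almost surely bounded and that $K_\infty(\bA),K_\infty(\bB)\le K/C_s$ for all $d$. Then for complex $z$ with $|z|\,\|p\|_K<1$,
\[
\E\big(e^{zd\Tr p(\bA,\bB)}\big)=\exp\Big(d^2\sum_{r\ge1}\kappa_r(p,\dots,p)\frac{z^r}{r!}\Big)\ne0.
\]
Under the hypothesis of (2), the series converges locally uniformly on this disc to $\sum_r\phi_r(p,\dots,p)z^r/r!$ as $d\to\infty$.
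\end{corollary}

\begin{proof}
By (1), $|\kappa_r(p,\dots,p)|\le r!\,\|p\|_K^r$. So both sides are holomorphic on the disc, and they agree near $0$. The last claim follows by dominated convergence.
\end{proof}

\begin{remark}[Optimality of (1)]
Suppose $|\Tr p|\le Bd$ and $|\kappa_2(p,p)|\ge b>0$ for all large $d$. This happens in the example of the introduction with $A=B$ symmetric and $\phi(a^2)>0$, although neither ensemble has any fluctuations of its own.

If the series in Corollary \ref{cor:disc} converges for $|z|<R$, then its real part is at most $BR$ there. The Borel--Carath\'eodory inequality for its second coefficient gives $b/2\le2B/R$. Hence for every large $d$
\[
\limsup_{r\to\infty}\big(|\kappa_r(p,\dots,p)|/r!\big)^{1/r}\ge b/(4B).
\]
So neither $r!$ nor $d^{-r}$ can be improved in (\ref{eq:bound}), beyond an exponential factor. The case $r=2$ shows that $d^2$ cannot be improved.
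\end{remark}

\begin{remark}[Optimality of (3)]
Let $A=\zeta I$, where $\zeta=1$ with probability $d^{-2}$ and $\zeta=0$ otherwise. Let $B$ be diagonal with alternating entries $\pm1$. The ensemble $A$ is invariant. On words it has $\kappa_1\to0$, $\kappa_2\to1$, and $k_r=O(d^{r-2})$. Both $a$ and $b$ are centred and $\phi(a^2)=0$, so (\ref{eq:spoke}) would give $\phi_2(abab,abab)=0$. But $\Tr(ABAB)=d\zeta$ has variance tending to $1$. Thus $o(d^{r-2})$ cannot be replaced by $O(d^{r-2})$.
\end{remark}

We turn to the integrals of \cite{cgm}. Let $\mathcal M$ be the compact set of functions $\mm$ on the words of $\cB$ that are invariant under rotation and transposition and satisfy $|\mm_w|\le1$.

\begin{theorem}\label{thm:integrals}
Let $\bA$ consist of independent Haar orthogonal and Haar unitary matrices and their inverses. Let $\bB$ be deterministic complex matrices of norm at most $1$, and put $\mm_w=\tr w(\bB)$. There is $K$, depending only on the number of matrices, such that (\ref{eq:bound}) holds for $\bA\cup\bB$ for all $r$ and $d$.

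For every polynomial $p$ without constant term, the integral $\E(e^{zd\Tr p})$ has no zeros in the disc $|z|\,\|p\|_K\le\frac12$. For every $J\ge1$,
\[
d^{-2}\log\E\big(e^{zd\Tr p(\bA,\bB)}\big)=\sum_{j<J}d^{-j}F_j(z,\mm)+O(d^{-J}),
\]
uniformly in $\bB$ and on this disc. The functions $F_j$ do not depend on $d$. They are holomorphic in $z$ and jointly continuous in $z$ and $\mm\in\mathcal M$. In particular the free energy converges on the disc whenever $\mm$ converges.
\end{theorem}

\begin{proof}
By (\ref{eq:szego}) and (\ref{eq:haar}), for every polynomial $f$ and $0<\varepsilon<1$,
\[
\int_{O(d)}f(O)\,dO=\int_{U(d)}f(V/\varepsilon)\det(1-\varepsilon^2V^*\bar V)^{-(d+1)/2}\,dV.
\]
The logarithm $W$ of the weight has $[W]=O(\varepsilon^2d)$. So Corollary \ref{cor:transfer} bounds $K_\infty(\bA)$ uniformly in $d$. Clearly $\bA$ is invariant and $K_\infty(\bB)\le1$. Theorem \ref{thm:main} and Corollary \ref{cor:disc} now give (\ref{eq:bound}) and the absence of zeros.

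For the expansion we use the polynomial method of \cite{cgv}. Fix words $w_1,\dots,w_r$ of total length $n$. For $d\ge n$, the Weingarten formulas \cite{cs,com} give $\kappa_r(w_1,\dots,w_r)=\Phi(1/d,\mm)$, where $\Phi$ is polynomial in $\mm$ and rational in $d$. The denominators in these formulas are products, over the boxes $(i,j)$ of partitions, of $d+j-i$ or of $d+2j-i-1$. Hence $d\prod_{|k|\le n}(d+k)^n\,\Phi$ is a polynomial in $d$.

We claim that $|\Phi(1/d,\mm)|\le r!\,K^n$ for all $d\ge n$ and \emph{all} $\mm\in\mathcal M$. Repeat the proof of Theorem \ref{thm:main}(1) with $L=n$, building $W'$ from $\kappa_1=\mm$ and $\kappa_2=\kappa_3=\dots=0$. This gives the claimed bound for the normalized cumulant of the complex measure. That cumulant is a polynomial in $\mm$ of degree at most $n$, where $\mm_w$ has degree $|w|$. It agrees with $\Phi(1/d,\mm)$ when $\mm$ comes from $d\times d$ matrices of norm at most $1$. For $d\ge n$, traces of words satisfy no relation of degree at most $n$ other than those given by rotation and transposition \cite{p}. So the two polynomials are equal, and the claim follows.

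Fix $\mm$ and put $P(x)=\Phi(x,\mm)\prod_{k=1}^n(1-k^2x^2)^n$. This is a Laurent polynomial with top degree at most $q=4n^2$. It is bounded by $r!\,K^n$ at $x=1/d$ for $d\ge n$, so it is a polynomial. By \cite[Prop.~3.1]{cgv}, a polynomial of degree at most $q$ satisfies
\[
\sup_{[0,\delta]}|P|\le C\sup_{1/d\le2\delta}|P(1/d)|,\qquad\delta=\frac1{24q},
\]
with $C$ absolute. Markov's inequality and Taylor's formula extend this bound, up to a factor $e$, to the complex disc $|x|\le\delta/(2q^2)=c/n^6$. On this disc the product has modulus at least $\frac12$. So $\Phi$ is holomorphic there and bounded by $C'r!\,K^n$.

The Taylor coefficients of $\Phi$ thus satisfy $|\Phi_j|\le C'r!\,K^n(n^6/c)^j$. Moreover, for every $d\ge1$,
\[
\Big|\kappa_r(w_1,\dots,w_r)-\sum_{j<J}d^{-j}\Phi_j(\mm)\Big|\le C_J\,r!\,K^nn^{6J}d^{-J}.
\]
For $d\ge2n^6/c$ this is Cauchy's estimate. For smaller $d$, each term on the left already obeys such a bound. Now expand $\kappa_r(p,\dots,p)$ into words, multiply by $z^r/r!$, and sum. Since $n\le r\deg p$ and $\sum_r2^{-r}r^{6J}<\infty$, all the series converge uniformly.
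\end{proof}

\section{Concluding Remark}\label{sec:end}

Unitary invariance implies orthogonal invariance, so Theorem \ref{thm:main}(1) also makes the theorem of \cite{cmss} uniform in the order. By iteration it applies to any finite number of independent ensembles, all but one of them invariant. When $L=\infty$, $K$ is bounded, and $\Tr p$ is real with variance bounded below, (\ref{eq:bound}) is the Statulevi\v{c}ius condition in its strongest form. By \cite{ss}, the standardized trace is then within $O(1/d)$ of a Gaussian in Kolmogorov distance.

We have not determined the best constant $C_s$, or whether it can be taken independent of $s$. We have also not tried to optimize the dependence on $J$ of the error in Theorem \ref{thm:integrals}.

\end{document}
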